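\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dK}{d_{\mathcal K}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Alt}{\operatorname{Alt}}

\title{Gray Codes for Rank Modulation with Optimal Redundancy\\ up to Kendall Distance $n-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gray code for rank modulation is a cyclic list of permutations, each obtained from its predecessor by a push-to-the-top operation. Snake-in-the-box codes are the Gray codes of minimum Kendall distance $2$. We consider codes that correct many errors. Firstly, we prove that whenever $d\to\infty$ and $d\le n-3$, the largest Gray code of distance $d$ in $S_n$ has asymptotically the same redundancy as the largest unrestricted code, although the latter redundancy is in general unknown. Even for $d$ proportional to $n$, the two sizes differ only by a factor $e^{o(n)}$. Secondly, we show that the bound $n-3$ cannot be raised: there are Gray codes with $n!\,e^{-O(n)}$ codewords at distance $n-3$, but for even $n$ there are at most $n^2/2$ codewords at distance $n-2$.
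\end{abstract}

\section{Introduction}

In a flash memory, charge can be added to a single cell but can only be removed from a whole block. Rank modulation \cite{JMSB} deals with this asymmetry by storing data in the ranking of the charge levels of $n$ cells. The ranking is changed by ``push-to-the-top'' operations, which raise one cell above all the others and so cannot overshoot. A cyclic list of distinct rankings linked by such operations is a Gray code. It turns the $n$ cells into one logical cell whose level is incremented by a single push.

Small changes in the charge levels exchange neighboring ranks, and Kendall's $\tau$-distance counts these exchanges. Codes in this metric are studied in \cite{JSB,BM,MBZ}. For a fixed number of errors their optimal size is known up to a constant factor \cite{BM}. When the number of errors is a power of $n$, or is proportional to $n$, the known upper and lower bounds on the redundancy differ by a constant factor.

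A reliable logical cell needs a code that is a Gray code and also has a large minimum distance $d$. Previous work in Kendall's $\tau$-metric concerns $d=2$, where one error is detected and the codes are called snake-in-the-box codes. They were introduced by Yehezkeally and Schwartz \cite{YS12}, and longer ones were found by Horovitz and Etzion \cite{HE}. For odd $n$, Zhang and Ge \cite{ZG} proved that a construction proposed in \cite{HE} yields $n!/2-n+2$ codewords, and Holroyd \cite{Hol} reached the upper bound $n!/2$ for $n\ge7$. Asymptotically optimal snakes for even $n$ are given in \cite{YS17}. Thus for $d=2$ the Gray property costs almost nothing. The corresponding problem for a general distance is formulated in \cite{Hol}. Error-correcting Gray codes are constructed in \cite{YS17} for the $\ell_\infty$-metric, but we know of no published counterpart for Kendall's $\tau$-metric.

There are two obstacles when $d$ is large. The snakes of \cite{HE,ZG,Hol} are built by merging disjoint cycles, which requires codewords with two possible predecessors in the code. For $d\ge n/2$ no such codeword exists. Moreover, the optimal unrestricted codes are unknown, and they may be so dense that every path between two codewords passes near other codewords.

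In this paper we show that the Gray property is nevertheless asymptotically free. Let $A(n,d)$ and $G(n,d)$ be the largest sizes of a code and of a Gray code of distance $d$. We prove that
\[
\ln\frac{n!}{G(n,d)}=(1+o(1))\ln\frac{n!}{A(n,d)}
\qquad\text{whenever } d\to\infty \text{ and } d\le n-3,
\]
and that for even $n$ this fails at $d=n-2$. Our codes use only the two longest pushes.

The construction divides a permutation into a large slow part and a small fast part. The slow part comes from an optimal code, of which we use only the size and the distance. For each value of the slow part, the fast part runs through a very long random walk. The transitions from one slow value to the next are then so rare that they can be kept apart at random, and a few marker symbols keep them away from the other codewords.

Several ingredients are borrowed. We build on necklaces as in \cite{HE,ZG}, and on the pair of transitions used for shorthand universal cycles \cite{HRW}. Nesting a fast counter inside a slow one is a standard device for Gray codes, used for instance in \cite{YS17}. The local lemma gives Gilbert--Varshamov bounds for positioning sequences in \cite{BK,WHS}. Our mixing estimate is a comparison argument in the manner of \cite{DSC}, and our checksums are those of \cite{GS}. A related conclusion is known in a different model: binary robust Gray codes, which recover an integer approximately from random noise, achieve capacity \cite{CFGWY,GW}.

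Section~\ref{sec2} contains the definitions and the main theorem. Section~\ref{sec3} studies walks between necklaces, and Section~\ref{sec4} describes the construction. Section~\ref{sec5} proves that it can be carried out without conflicts. Section~\ref{sec6} treats distances above $n-3$, and Section~\ref{sec7} lists the remaining problems.

\section{Preliminaries}\label{sec2}

We write a permutation in $S_n$ as a vector $[a_1,\dots,a_n]$ and call its entries {\it symbols}. For $2\le i\le n$, the push-to-the-top operation $t_i$ is given by
\[
t_i[a_1,\dots,a_n]=[a_i,a_1,\dots,a_{i-1},a_{i+1},\dots,a_n].
\]
The {\it Kendall distance} $\dK(X,Y)$ is the least number of exchanges of adjacent entries that turn $X$ into $Y$. It equals the number of {\it discordant} pairs, that is, pairs of symbols that appear in opposite orders in $X$ and $Y$. In particular $\dK(X,t_iX)=i-1$.

A {\it code of distance $d$} is a subset of $S_n$ whose elements are pairwise at distance at least $d$. It is a {\it Gray code} if its elements can be listed cyclically so that each is obtained from the preceding one by some $t_i$. With $A(n,d)$ and $G(n,d)$ as above, put
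\[
\rho=\ln\frac{n!}{A(n,d)},\qquad \gamma=\ln\frac{n!}{G(n,d)},\qquad \Lambda=d\ln\frac{en}{d}.
\]
Thus $\rho$ and $\gamma$ are the optimal redundancies without and with the Gray property.

\begin{theorem}\label{main}
There are absolute constants $C$ and $n_0$ such that, for all $n\ge n_0$ and $3\le d\le n-3$,
\[
\rho\le\gamma\le\Big(1+\frac{C}{\sqrt d}+\frac{C\ln\ln n}{\ln n}\Big)\rho .
\]
The upper bound is achieved by a Gray code that uses only $t_{n-1}$ and $t_n$.
\end{theorem}

Until the end of Section~\ref{sec5} we assume that $n$ is sufficiently large and that $3\le d\le n-3$. All asymptotic estimates are uniform in $d$. Note that $\max\{d,\ln n\}\le\Lambda\le n$. We need three standard tools. Part (a) of the first is from \cite{DG}.

\begin{lemma}\label{basic}
(a) The symbols that stand further right in $Y$ than in $X$ have total displacement at most $\dK(X,Y)$. The same holds for the symbols that stand further left.

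(b) A ball of radius $d$ in $S_k$ has at most $\binom{k+d}{d}$ elements.

(c) $\Lambda/16\le\rho\le\ln\binom{n+d}{d}\le2\Lambda$.
\end{lemma}

\begin{IEEEproof}
An adjacent exchange moves one symbol a step right and one a step left, which gives (a). The {\it inversion vector} of a permutation records, for each symbol, how many smaller symbols follow it. It determines the permutation, and its entries add up to the distance from the identity. This gives (b), and a greedy choice of codewords gives the upper bound in (c).

For the lower bound let $t=\lceil d/8\rceil$, so that $t\le d/3\le(d-1)/2$. The balls of radius $t$ around codewords are disjoint. Using disjoint adjacent exchanges, we see that each has at least $\binom{\lfloor n/2\rfloor}{t}\ge(\lfloor n/2\rfloor/t)^t$ elements. Finally $\lfloor n/2\rfloor/t\ge\max\{e,n/d\}\ge(en/d)^{1/2}$.
\end{IEEEproof}

Fix a prime $Q$ with $n<Q\le2n$. The next lemma follows from Newton's identities.

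\begin{lemma}\label{newton}
Let $k<Q$. Two multisets of $k$ symbols whose first $k$ power sums agree modulo $Q$ are equal.
\end{lemma}

The last tool is the Lov\'asz local lemma, in the form obtained from \cite[Lemma 5.1.1]{AS} by giving each event a weight equal to twice its probability.

\begin{lemma}\label{LLL}
Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that, for each event, the probabilities of the events sharing a variable with it (itself included) add up to at most $1/4$. Then with positive probability none of the events occurs.
\end{lemma}

\section{Walks between necklaces}\label{sec3}

Put $N=n-1$. The {\it sites} are the elements of the ring $\Z_N$ together with one more site $*$, called the {\it hand}. An {\it arrangement} is a bijection $x$ from the sites to the symbols. An arrangement and a {\it pointer} $p\in\Z_N$ define the permutation
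\[
\langle x,p\rangle=[x(p),x(p-1),\dots,x(p-N+1),x(*)].
\]
Writing $(*\ c)$ for a transposition of sites, we have
\begin{equation}\label{moves}
t_{n-1}\langle x,p\rangle=\langle x,p+1\rangle,\qquad
t_n\langle x,p\rangle=\langle x\circ(*\ \,p{+}1),\,p+1\rangle .
\end{equation}
For example, let $n=5$, $x(i)=i+1$ and $x(*)=5$. Then $\langle x,3\rangle=[4,3,2,1,5]$. The operation $t_4$ gives $[1,4,3,2,5]=\langle x,0\rangle$, while $t_5$ gives $[5,4,3,2,1]=\langle x\circ(*\ 0),0\rangle$.

The $N$ permutations $\langle x,p\rangle$ form a necklace, that is, a cycle of $t_{n-1}$. By (\ref{moves}), a walk using $t_{n-1}$ and $t_n$ can be described as follows. Step $\tau$ moves the pointer to $\tau\bmod N$. If this step is a $t_n$, it also swaps the symbols at the hand and at the site $\tau\bmod N$, and we call it an {\it exchange}. Let $\pi_\tau$ be the permutation after step $\tau$. In $\pi_\tau$, the ring site $c$ has position congruent to $\tau+1-c$ modulo $N$, and the hand has position $n$.

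Two arrangements $x,y$ {\it conflict} if $\dK(\langle x,p\rangle,\langle y,q\rangle)<d$ for some $p,q$. Let $\|\cdot\|$ be the distance from $0$ in $\Z_N$. In this situation Lemma~\ref{basic}(a) gives, with $r=q-p$,
\begin{equation}\label{foot}
\sum_{v\ne x(*),\,y(*)}\|x^{-1}(v)-y^{-1}(v)+r\|<2d<2N .
\end{equation}

All our walks obey one schedule. Let $I_k$ be the set of integers in $[23kN/60,\,(23k+1)N/60)$. There is exactly one exchange in each $I_k$, and there are no others. The {\it window} $V_k=I_k\bmod N$ depends only on $k$ modulo $60$, and $V_1,\dots,V_{60}$ partition the ring into intervals. So any $60$ consecutive exchanges use distinct sites, and the time $g$ between two consecutive exchanges satisfies
\begin{equation}\label{gap}
0.36N<g<0.4N .
\end{equation}
The exchanges numbered $60i+1,\dots,60i+60$ form a {\it round}. A round lasts $23N$ steps, so it returns the pointer to its starting site.

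We now consider short, medium and long stretches of such a walk.

\begin{lemma}\label{short}
If $\tau<\tau'$ and there are at most $60$ exchanges in $(\tau,\tau']$, then $\dK(\pi_\tau,\pi_{\tau'})\ge n-3$.
\end{lemma}

\begin{IEEEproof}
Let $X=\pi_\tau$ and $Y=\pi_{\tau'}$. Let the exchanges occur at times $\tau_1<\dots<\tau_j$ and at sites $c_1,\dots,c_j$. Let $e_i$ be the symbol at $c_i$ in $X$. In $Y$ the symbol $e_i$ is at $c_{i+1}$ for $i<j$, and $e_j$ is in the hand. The symbols at the other $N-j$ ring sites keep their sites, and we call them {\it idle}. Let $b=(\tau'-\tau)\bmod N$. From $X$ to $Y$, the position of each ring site increases by $b$ modulo $N$.

Suppose that $2\le b\le N-2$. At least $N-b-60$ idle symbols move right by $b$, and at least $b-60$ move left by $N-b$. One of the two totals is at least $N$, and Lemma~\ref{basic}(a) applies. The case $\tau'=\tau+1$ is also clear. So we may assume that $b\in\{0,1,N-1\}$ and $\tau'-\tau\ge N-1$. By (\ref{gap}) we have $j\ge2$, and both $\tau_1-\tau$ and $\tau'-\tau_j$ are less than $0.4N$.

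{\it Case $b=0$.} The symbol $e_j$ moves from position $\tau'-\tau_j+1$ to position $n$, passing at least $0.6N-61$ idle symbols. Each of these keeps its position, so it is also passed by a non-idle symbol in the opposite direction. Hence there are at least $2(0.6N-61)\ge N$ discordant pairs.

{\it Case $b=N-1$.} At least $N-61$ idle symbols move one place left. The symbol $e_1$ moves from position $N+1-(\tau_1-\tau)$ to position $N-(\tau_2-\tau)$, which is more than $0.36N$ places to the left. The total exceeds $N$.

{\it Case $b=1$.} At least $N-61$ idle symbols move one place right. If $\tau_j<\tau'$, then $e_j$ moves from position $\tau'-\tau_j<0.4N$ to position $n$. If $\tau_j=\tau'$ and $j\ge4$, then $e_{j-3}$ moves from position $\tau_j-\tau_{j-3}-N<0.2N$ to position $\tau_j-\tau_{j-2}+1>0.72N$. In both situations the total displacement to the right exceeds $N$. Finally let $\tau_j=\tau'$ and $j\le3$. Then $e_j$ moves from position $N$ to position $n$, and all $N-j$ idle symbols move one place right. The total is $N-j+1\ge n-3$.
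\end{IEEEproof}

A set $\Omega$ of sites is {\it active} if it contains the hand and at least $|\Omega|/100$ sites of each window. In the {\it free walk} on $\Omega$, the site of exchange $k$ is uniform in $\Omega\cap V_k$, and these choices are independent. A free walk can be run forward or backward in time from a given arrangement.

\begin{lemma}\label{medium}
Fix arrangements $x$ and $z$. Let $y$ be obtained from $z$ by $30$ consecutive exchanges of a free walk on $\Omega$, in either direction. Then $y$ conflicts with $x$ with probability $O(|\Omega|^{-17})$.
\end{lemma}

\begin{IEEEproof}
We have $y=z\circ(*\ c_1)\cdots(*\ c_{30})$, where the $c_i$ lie in distinct windows and $\|c_{i+1}-c_i\|>0.36N$. Suppose that two choices $(c_i)$ and $(c_i')$ give arrangements $y$ and $y'$ that both conflict with $x$. By (\ref{foot}) and the triangle inequality, there is an $r$ with
\[
\sum_{v\ne x(*),\,y(*),\,y'(*)}\|y^{-1}(v)-y'^{-1}(v)+r\|<4N .
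\]
At least $N-61$ of the terms equal $\|r\|$, so $\|r\|\le4$.

Let $i<30$ and $c_i\ne c_i'$. The symbol $z(c_i)$ is at $c_{i+1}$ in $y$ and at $c_i$ in $y'$. Unless it is $x(*)$, it contributes more than $0.36N-4$ to the sum, and there are at most $11$ such terms. Allowing for $x(*)$ and for $i=30$, the two choices differ in at most $13$ places. So every conflicting choice agrees with one fixed choice in at least $17$ places. This has probability at most $\binom{30}{17}(100/|\Omega|)^{17}$.
\end{IEEEproof}

A round of the free walk replaces $x$ by $x\circ\sigma$, where $\sigma=(*\ c_1)\cdots(*\ c_{60})$ belongs to the alternating group $\Alt(\Omega)$.

\begin{lemma}\label{long}
If $|\Omega|$ is sufficiently large, then the product of $|\Omega|^7$ independent rounds takes each value in $\Alt(\Omega)$ with probability at least $1/(2|\Alt(\Omega)|)$.
\end{lemma}

\begin{IEEEproof}
Let $k=|\Omega|$ and $\Gamma=\Alt(\Omega)$. For real functions on $\Gamma$ put $(R_gf)(h)=f(hg)$, and let $P=\mathbb E R_\sigma$. Take $f$ with sum $0$ and $\|f\|_2=1$, and put
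\[
\delta(g)=\|R_gf-f\|_2,\qquad \eta=1-\|Pf\|_2^2=\mathbb E\|R_\sigma f-Pf\|_2^2 .
\]
Then $\delta(g^{-1})=\delta(g)$ and $\delta(gh)\le\delta(g)+\delta(h)$.

Obtain $\sigma'$ from $\sigma$ by replacing one site $c_i$ with an independent copy $c_i'$. Since $\sigma'$ has the same law as $\sigma$,
\[
\mathbb E\,\delta(\sigma'^{-1}\sigma)^2=\mathbb E\|R_\sigma f-R_{\sigma'}f\|_2^2\le4\eta .
\]
If $c_i\ne c_i'$, then $\sigma'^{-1}\sigma$ is a $3$-cycle on $\{c_i,c_i',c_{i+1}\}$, where $c_{61}$ means $*$. Call the $3$-cycles on such triples {\it basic}. Each possible triple occurs with probability at least $k^{-3}$. Hence $\delta(g)\le2\sqrt{k^3\eta}$ for every basic $g$.

Any $3$-cycle in $\Gamma$ is supported on a set $\Omega'\subseteq\Omega$ consisting of the hand and three sites from each window. The supports of the basic $3$-cycles inside $\Omega'$ form a connected hypergraph on $\Omega'$, so these cycles generate $\Alt(\Omega')$. This group has bounded order. Therefore every $3$-cycle is a product of at most $B$ basic ones, for an absolute constant $B$.

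Every $g\in\Gamma$ is a product of at most $k$ $3$-cycles, so $\delta(g)^2\le4B^2k^5\eta$. The average of $\delta(g)^2$ over $\Gamma$ is $2$, and hence $\eta\ge1/(2B^2k^5)$. It follows that $P^{k^7}$ has norm at most $\exp(-k^2/(4B^2))$ on functions of sum $0$. This is less than $1/(2|\Gamma|)$ for large $k$. Applying this bound to the indicator function of one element minus $1/|\Gamma|$ proves the lemma.
\end{IEEEproof}

\section{The construction}\label{sec4}

Set
\[
w=\lceil\Lambda/\ln\Lambda\rceil,\qquad m=60w+1,\qquad u=36\lceil\sqrt d\,\rceil,\qquad \mu=(m-u)! .
\]
Since $\max\{d,\ln n\}\le\Lambda\le n$, we have $m\to\infty$, $m=o(n)$, $\sqrt d\le m^{0.6}$ and $u=o(m)$. Stirling's formula gives $\ln\mu=(60+o(1))\Lambda$. Together with Lemma~\ref{basic}(c), this shows that
\begin{equation}\label{capacity}
\mu\ge n^{17}\binom{n+d}{d},\qquad\text{and hence}\qquad
T:=\left\lfloor\frac{\mu}{n^{17}\binom{m+d}{d}}\right\rfloor\ge1 .
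\end{equation}

The hand and the first $w$ sites of each window are {\it fast}, and they form a set $F$ of size $m$. The other sites are {\it slow}. They form $60$ intervals, called {\it arcs}, each with at most $N/60$ sites. The {\it slow word} of an arrangement is its restriction to the slow sites. We also fix $u$ slow sites, called {\it anchors}, and $u$ fast ring sites, called {\it parking sites}. Let $H$ be the set of all sites other than the parking sites. Both $F$ and $H$ are active.

The first step is to extract slow words from an optimal code. The difficulty is that they must remain far apart for all pointers and for all orders of the fast symbols.

\begin{lemma}\label{slow}
There are a set $U$ of $u$ symbols and slow words $s_1,\dots,s_J$, none of which contains a symbol of $U$, such that
\[
J\ge\frac{A(n,d)}{m!\,(2n)^{62u}}
\]
and no arrangement with slow word $s_i$ conflicts with an arrangement with slow word $s_j$ when $i\ne j$.
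\end{lemma}

\begin{IEEEproof}
Take a code of size $A(n,d)$ and write each codeword as $\langle x,N-1\rangle$. With this pointer each arc occupies consecutive positions. Classify the codewords according to the following data:

$\bullet$ the relative order, by size, of the symbols at the fast sites;

$\bullet$ the symbol at each anchor and at each parking site;

$\bullet$ for each arc, the first $u$ power sums modulo $Q$ of the symbols on it.

There are at most $m!\,n^{2u}Q^{60u}$ classes. Keep a largest class, and let $U$ be its set of symbols at the parking sites. A codeword in this class is determined by its slow word, so we obtain the required number of slow words.

Suppose that $x$ and $y$ have slow words $s$ and $s'$ from the class, and that $X=\langle x,p\rangle$ and $Y=\langle y,q\rangle$ satisfy $\dK(X,Y)<d$. We must show that $s=s'$.

Firstly, each arc $Z$ carries the same set of symbols in $s$ and $s'$. The anchors contribute $u\|r\|$ to (\ref{foot}), so $\|r\|<\sqrt d$. Fewer than $2\sqrt d$ terms of (\ref{foot}) are as large as $\sqrt d$. For a symbol with a smaller term, its sites in $x$ and $y$ are less than $2\sqrt d$ apart. If such a symbol lies on $Z$ in $x$ but not in $y$, its site in $x$ is one of at most $4\sqrt d$ sites near the ends of $Z$. Allowing also for $y(*)$, we get $|s(Z)\setminus s'(Z)|\le6\sqrt d+1\le u$. The disjoint sets $s(Z)\setminus s'(Z)$ and $s'(Z)\setminus s(Z)$ have the same size and the same first $u$ power sums. By Lemma~\ref{newton} they are empty.

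Secondly, call two symbols on the same arc a {\it reversed pair} if their order along the arc differs in $s$ and $s'$. We claim that there are fewer than $d$ reversed pairs. Let $\{v,v'\}$ be one, and let $v''$ be any of the at least $0.9N$ symbols on the other arcs. The cyclic order of $v,v',v''$ is opposite in $x$ and $y$, and it does not depend on the pointer. So one of the three pairs among these symbols is discordant in $X$ and $Y$.

Call a symbol {\it heavy} if it belongs to at least $0.45N$ discordant pairs. We have shown that every reversed pair is discordant or contains a heavy symbol. If there is no heavy symbol, the claim follows. Otherwise there are at most four heavy symbols, because $d<N$. At most $4N/60$ reversed pairs contain one of them, and fewer than $d-0.45N$ discordant pairs contain none. The claim follows again.

Finally, consider the two codewords with slow words $s$ and $s'$. They have the same set of fast symbols in the same relative order, so they agree at all fast sites. Their discordant pairs are therefore exactly the reversed pairs. Their distance is less than $d$, so they coincide.
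\end{IEEEproof}

Assign the symbols of $U$, the {\it markers}, bijectively to the parking sites. An arrangement is {\it parked} if every marker is at its assigned site. It is {\it even} if $\langle x,0\rangle$ is an even permutation. For each $j\le J$ choose the following {\it waypoints}, all independently and uniformly from the stated sets:

$\bullet$ $a_j$ and $b_j$ among the $\mu/2$ even parked arrangements with slow word $s_j$;

$\bullet$ $y_{j,0},\dots,y_{j,T}$ among the $m!/2$ even arrangements with slow word $s_j$;

$\bullet$ $z_j$ and $z_j'$ among all $(n-u)!/2$ even parked arrangements.

The second set is a coset of $\Alt(F)$ and the third is a coset of $\Alt(H)$. We call $a_j$ and $b_j$ {\it special}. Put the waypoints in the cyclic order
\[
\cdots\to a_j\to y_{j,0}\to\cdots\to y_{j,T}\to b_j\to z_j\to z_j'\to a_{j+1}\to\cdots ,
\]
with $j$ taken modulo $J$. Each arrow is replaced by a {\it segment}, which is a free walk of $|\Omega|^7$ rounds conditioned on having the two prescribed ends. The conditioning is possible by Lemma~\ref{long}, and the segments are independent given the waypoints.

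The segments between $a_j$ and $b_j$ are {\it local} and use $\Omega=F$. All their arrangements have slow word $s_j$. The $T$ local segments between $y_{j,0}$ and $y_{j,T}$ are {\it regular}. The three segments between $b_j$ and $a_{j+1}$ are {\it global} and use $\Omega=H$. All their arrangements are parked.

By (\ref{moves}), the segments together define a closed walk in $S_n$ that uses only $t_{n-1}$ and $t_n$ and has at least $JT$ steps.

\section{Existence of a walk without conflicts}\label{sec5}

A segment, or a pair of consecutive segments, contains at most one special waypoint. Its {\it root} is this waypoint if there is one, and its first waypoint otherwise. Given the root, the other waypoints involved are independent and uniform on the relevant cosets.

If one end of a segment is given and the other is uniform, Lemma~\ref{long} shows that each sequence of exchanges is at most twice as likely as in the free walk. Hence:

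\medskip
\noindent{\bf (D)} {\it Given the root, any event concerning one segment is at most $2$ times as likely as it is for a free walk running away from the root. For two consecutive segments the same holds with the factor $4$, where free walks on opposite sides of the root are independent.}
\medskip

\begin{lemma}\label{exists}
With positive probability, the permutations at any two distinct times of the closed walk have distance at least $d$.
\end{lemma}

\begin{IEEEproof}
We define bad events of four types.
\begin{enumerate}
\item For two consecutive segments: two of their arrangements, more than $60$ exchanges apart along these segments, conflict.
\item For a regular segment: one of its arrangements conflicts with some parked arrangement.
\item For two distinct non-consecutive local segments with the same slow word: an arrangement of one conflicts with an arrangement of the other.
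\item For two distinct non-consecutive segments, neither of them regular: an arrangement of one conflicts with an arrangement of the other.
\end{enumerate}

Suppose that no bad event occurs. Permutations from equal or consecutive segments have distance at least $d$, by Lemma~\ref{short} and the absence of type 1. Now take two other segments. If both are local, we use Lemma~\ref{slow} or type 3. If one is global, we use type 2 or type 4, according as the other is regular or not. So it suffices to avoid all bad events.

We show that the bad events involving any given segment have total probability $o(1)$. A local segment has at most $61m^7$ arrangements, and any segment has at most $61n^7$.

{\it Type 1.} By (D) we may work with free walks from the root. Fix two arrangements more than $60$ exchanges apart. If they lie on the same side of the root, let $y$ be the farther one. Otherwise at least one is $30$ or more exchanges from the root. Let $y$ be such an arrangement, on a global segment if possible.

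Consider the last $30$ exchanges on the way from the root to $y$. They are independent of the arrangement they start from and of the other member of the pair. They all use the same active set, because the active set changes only at special waypoints. So Lemma~\ref{medium} applies. If this set is $H$, the pair conflicts with probability $O(n^{-17})$, and there are $O(n^{14})$ such pairs. If it is $F$, the probability is $O(m^{-17})$. In that case the other member lies on a local segment or within $30$ exchanges of the root, so there are $O(m^{14})$ such pairs. The event has probability $O(m^{-3})$.

{\it Type 2.} Let $x$ be uniform among the even arrangements with slow word $s_j$, and suppose that it conflicts with a parked arrangement. Discard one marker, namely the one in the hand if there is one. By (\ref{foot}), the sites of the other $u-1$ markers are obtained from their parking sites by a common rotation followed by integer errors of total absolute value at most $2d$.

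There are $u$ choices for the discarded marker and at most $2^u\binom{2d+u}{u}$ choices for the errors. The site of one remaining marker has at most $m$ possible values and then determines the rotation. Each placement of $u-1$ markers has probability at most $(2/m)^{u-1}$. So the probability of such a conflict is at most
\[
um\,2^u\binom{2d+u}{u}\Big(\frac2m\Big)^{u-1}
\le m^3\Big(\frac{8e\sqrt d}{m}\Big)^{u}\le m^{3-u/3}\le m^{-9}.
\]
A free walk preserves the uniform distribution on the coset. By (D) and a union bound over the segment, the event has probability $O(m^{-2})$.

{\it Type 3.} An arrangement $x$ conflicts with at most $n^2\binom{m+d}{d}$ arrangements $y$ having the same slow word. Indeed, given $p$ and $q$, such a $y$ is determined by the order in which the fast symbols appear in $\langle y,q\rangle$. This order is within distance $d$ of their order in $\langle x,p\rangle$, and Lemma~\ref{basic}(b) applies.

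The root of a local segment takes each value with probability at most $2/\mu$, and a free walk preserves this bound. By (D), each arrangement of the segment takes each value with probability at most $4/\mu$. Non-consecutive segments are independent. So the events of type 3 involving a given segment have total probability at most
\[
(T+2)\,(61n^7)^2\,n^2\binom{m+d}{d}\frac4\mu=O(1/n).
\]

{\it Type 4.} For each $j$ there are five non-regular segments, of five different kinds. Fix a kind and an arrangement $y$. We claim that
\begin{equation}\label{spread}
\sum_{j=1}^J\Pr(\text{the root of the $j$-th segment of this kind is }y)\le\frac2\mu .
\end{equation}
For special roots this holds because their slow words are distinct. The remaining kind is $z_j\to z_j'$, for which the sum is at most $2J/(n-u)!$. Slow words contain no marker, so $J\le(n-u)!/\mu$, and (\ref{spread}) follows.

Any given number of exchanges of a free walk multiplies the root by an independent random permutation of the sites, whose law does not depend on $j$. This preserves (\ref{spread}). By (D), the expected number of visits to $y$ by all non-regular segments is therefore at most $5\cdot61n^7\cdot4/\mu$.

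An arrangement conflicts with at most $n^2\binom{n+d}{d}$ arrangements. By the independence of non-consecutive segments and (\ref{capacity}), the events of type 4 involving a given segment have total probability at most
\[
61n^7\cdot n^2\binom{n+d}{d}\cdot\frac{20\cdot61n^7}{\mu}=O(1/n).
\]

Each segment is a function of its two waypoints and of one further independent variable. Thus two bad events share a variable only if they involve equal or consecutive segments. A bad event involves at most two segments, so every event sharing a variable with it involves one of at most six segments. These events have total probability $o(1)$, and Lemma~\ref{LLL} completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{main}]
Clearly $\rho\le\gamma$. Lemma~\ref{exists} gives a Gray code of distance $d$ with at least $JT$ codewords. By Lemma~\ref{slow}, (\ref{capacity}) and $m!/\mu\le n^u$,
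\begin{equation}\label{size}
G(n,d)\ge JT\ge\frac{A(n,d)}{(2n)^{64u}\binom{m+d}{d}} .
\end{equation}
We estimate the denominator in two ranges.

If $d\le\sqrt n$, then $\Lambda\ge\frac12d\ln n$ and $m/d=O(\ln n)$. Hence
\[
u\ln(2n)=O(\Lambda/\sqrt d),\qquad
\ln\binom{m+d}{d}\le d\ln\big(e(1+m/d)\big)=O\Big(\frac{\Lambda\ln\ln n}{\ln n}\Big).
\]
If $d>\sqrt n$, then $m=O(\Lambda/\ln n)$ and $d/m\le\ln n$. Hence
\[
u\ln(2n)=O(\Lambda n^{-1/4}\ln n),\qquad
\ln\binom{m+d}{d}\le m\ln\big(e(1+d/m)\big)=O\Big(\frac{\Lambda\ln\ln n}{\ln n}\Big).
\]
Since $\Lambda\le16\rho$, the theorem follows.
\end{IEEEproof}

\begin{corollary}\label{cor}
(a) Uniformly for $3\le d\le n-3$, we have $\gamma=\Theta(d\ln(en/d))$ and
\[
G(n,d)\ge A(n,d)\exp\Big(-O\Big(\frac{n\ln\ln n}{\ln n}\Big)\Big).
\]
In particular $G(n,n-3)\ge n!\,4^{-n}e^{-o(n)}$.

(b) If $d\to\infty$ and $d=n^{o(1)}$, then $\gamma=(\frac12+o(1))\,d\ln n$.
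\end{corollary}

\begin{IEEEproof}
Part (a) follows from Theorem~\ref{main}, Lemma~\ref{basic}(c) and $\Lambda\le n$.

For (b) it suffices to prove the same estimate for $\rho$. Let $t=\lfloor(d-1)/2\rfloor$. The packing argument of Lemma~\ref{basic} gives $\rho\ge t\ln(\lfloor n/2\rfloor/t)$. For the converse we use inversion vectors $(\xi_v)$, as in \cite{BM}. Classify permutations by $\sum_v\xi_v$ modulo $d$ and by $\sum_v\xi_vv^i$ modulo $Q$ for $1\le i\le t$. An adjacent exchange changes one $\xi_v$ by one. So if two permutations in one class have distance less than $d$, the positive and negative parts of the difference of their vectors are multisets of the same size, which is at most $t$. By Lemma~\ref{newton} both are empty. Each class is therefore a code of distance $d$, and $\rho\le t\ln(2n)+\ln d$.
\end{IEEEproof}

Our codes also spread the pushes evenly over the cells. A symbol that has just been pushed is reached by the pointer again after $N$ steps. It is then pushed at once, or it waits in the hand until the next exchange. By (\ref{gap}), every cell is pushed again within $1.4n$ steps.

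\section{The limit on the distance}\label{sec6}

Since $\dK(X,t_iX)=i-1$, there is no Gray code of distance $n$ or more. At distance $n-1$ only $t_n$ is allowed, and $G(n,n-1)=n$. The next theorem shows that the collapse begins one step earlier when $n$ is even.

\begin{theorem}\label{limit}
If $n\ge4$ is even, then $G(n,n-2)\le n^2/2$.
\end{theorem}

\begin{IEEEproof}
Consider a Gray code of distance $n-2$ with more than $n$ codewords. It uses only $t_{n-1}$ and $t_n$, so the description (\ref{moves}) applies, although the schedule need not hold. Consecutive exchanges are at most $N$ steps apart, since otherwise the code is a single necklace.

Let an exchange occur at time $\tau$, and let the two preceding exchanges occur at times $\tau-g$ and $\tau-g-g'$. Suppose that $(\tau-n,\tau]$ contains $j$ exchanges. During these $n$ steps every symbol is pushed exactly once. A pair of symbols becomes discordant exactly when one of them is pushed from the ring while the other is waiting in the hand. This happens once in each step that is not an exchange, so $\dK(\pi_{\tau-n},\pi_\tau)=n-j$. Hence $j\le2$, that is, $g+g'\ge n$.

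The only exchange in $(\tau-n,\tau-1]$ is thus the one at time $\tau-g$. The codewords $\pi_{\tau-n}$ and $\pi_{\tau-1}$ have the same pointer, so they differ by a transposition of the entries in positions $g$ and $n$. Their distance is $2(n-g)-1$, which must be at least $n-2$. As $n$ is even, this gives $g\le n/2$.

Both inequalities hold at every exchange, so all the gaps equal $n/2$. Starting just after an exchange, the next $n$ steps then rotate each half of the vector by one place. The code therefore closes up after at most $n\cdot n/2$ steps.
\end{IEEEproof}

\section{Conclusions and future research}\label{sec7}

For every distance $d\to\infty$ with $d\le n-3$, Gray codes for rank modulation attain the optimal redundancy of unrestricted codes in Kendall's $\tau$-metric, up to a factor $1+o(1)$. By (\ref{size}), any future improvement in the redundancy of unrestricted codes by a constant factor carries over to Gray codes in this range. Corollary~\ref{cor} and Theorem~\ref{limit} show that, for even $n$, the largest size falls from $n!\,e^{-O(n)}$ to at most $n^2/2$ between the distances $n-3$ and $n-2$.

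Our results have three limitations. For bounded $d$, Theorem~\ref{main} determines the redundancy only up to a constant factor, because fixing the anchors, markers and checksums costs $O(\sqrt d\ln n)$. For odd $n$ and $d=n-2$, the proof of Theorem~\ref{limit} leaves two possible gaps between exchanges, and we do not know whether large codes exist. Finally, the proof is probabilistic and requires very large $n$. It would be valuable to reach the same redundancy with efficient algorithms for computing successors, ranking and decoding, given an underlying code that can be encoded and decoded efficiently.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, {\it The Probabilistic Method}, 4th ed. Wiley, 2016.

\bibitem{BM} A. Barg and A. Mazumdar, ``Codes in permutations and error correction for rank modulation,'' {\it IEEE Trans. Inf. Theory}, vol. 56, no. 7, 2010.

\bibitem{BK} R. Berkowitz and S. Kopparty, ``Robust positioning patterns,'' in {\it Proc. 27th ACM-SIAM Symp. Discrete Algorithms}, 2016.

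\bibitem{CFGWY} R. Con, D. Fathollahi, R. Gabrys, M. Wootters and E. Yaakobi, ``Robust Gray codes approaching the optimal rate,'' arXiv:2406.17689.

\bibitem{DG} P. Diaconis and R. L. Graham, ``Spearman's footrule as a measure of disarray,'' {\it J. Roy. Statist. Soc. Ser. B}, vol. 39, 1977.

\bibitem{DSC} P. Diaconis and L. Saloff-Coste, ``Comparison techniques for random walk on finite groups,'' {\it Ann. Probab.}, vol. 21, 1993.

\bibitem{GS} R. L. Graham and N. J. A. Sloane, ``Lower bounds for constant weight codes,'' {\it IEEE Trans. Inf. Theory}, vol. 26, no. 1, 1980.

\bibitem{GW} V. Guruswami and H.-P. Wang, ``Capacity-achieving Gray codes,'' arXiv:2406.17669.

\bibitem{Hol} A. E. Holroyd, ``Perfect snake-in-the-box codes for rank modulation,'' {\it IEEE Trans. Inf. Theory}, vol. 63, no. 1, 2017.

\bibitem{HRW} A. E. Holroyd, F. Ruskey and A. Williams, ``Shorthand universal cycles for permutations,'' {\it Algorithmica}, vol. 64, 2012.

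\bibitem{HE} M. Horovitz and T. Etzion, ``Constructions of snake-in-the-box codes for rank modulation,'' {\it IEEE Trans. Inf. Theory}, vol. 60, no. 11, 2014.

\bibitem{JMSB} A. Jiang, R. Mateescu, M. Schwartz and J. Bruck, ``Rank modulation for flash memories,'' {\it IEEE Trans. Inf. Theory}, vol. 55, no. 6, 2009.

\bibitem{JSB} A. Jiang, M. Schwartz and J. Bruck, ``Correcting charge-constrained errors in the rank-modulation scheme,'' {\it IEEE Trans. Inf. Theory}, vol. 56, no. 5, 2010.

\bibitem{MBZ} A. Mazumdar, A. Barg and G. Z\'emor, ``Constructions of rank modulation codes,'' {\it IEEE Trans. Inf. Theory}, vol. 59, no. 2, 2013.

\bibitem{WHS} L. Wang, S. Hu and O. Shayevitz, ``Quickest sequence phase detection,'' arXiv:1605.09038.

\bibitem{YS12} Y. Yehezkeally and M. Schwartz, ``Snake-in-the-box codes for rank modulation,'' {\it IEEE Trans. Inf. Theory}, vol. 58, no. 8, 2012.

\bibitem{YS17} Y. Yehezkeally and M. Schwartz, ``Limited-magnitude error-correcting Gray codes for rank modulation,'' {\it IEEE Trans. Inf. Theory}, vol. 63, no. 9, 2017.

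\bibitem{ZG} Y. Zhang and G. Ge, ``Snake-in-the-box codes for rank modulation under Kendall's $\tau$-metric,'' arXiv:1506.02740.

\end{thebibliography}
\end{document}
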